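\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Hyp}[Thm]{Hypotheses}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}

\newenvironment{enuma}{\begin{enumerate}[{\rm(a)}]}{\end{enumerate}}
\newenvironment{enumi}{\begin{enumerate}[{\rm(i)}]}{\end{enumerate}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\newcommand{\calf}{\mathcal F}
\newcommand{\calm}{\mathcal M}
\newcommand{\cala}{\mathcal A}
\newcommand{\calk}{\mathcal K}
\newcommand{\call}{\mathcal L}
\newcommand{\caly}{\mathcal Y}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nsg}{\trianglelefteq}
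\newcommand{\sminus}{\smallsetminus}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\GamL}{\mathit{\Gamma L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\core}{core}

\title{Counting the $2$-groups that support reduced fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
There are $2^{(2/27+o(1))n^3}$ groups of order $2^n$. We prove that at most
$2^{O(n^{14/5}\log n)}$ of them support a saturated fusion system with no
nontrivial normal subgroup. This includes all groups that support a reduced
fusion system, exotic or not. The proof combines a pushing up theorem for
arbitrary saturated $2$-fusion systems with a theorem on subgroups that are
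almost invariant under fusion.
\end{abstract}

\maketitle

Saturated fusion systems axiomatize the conjugacy relations in a Sylow
$p$-subgroup of a finite group. One of the main problems about them is to
find the simple ones when $p=2$. This is the setting of Aschbacher's program
\cite{A3}, and a motivation for tools such as the normalizers of components
constructed in \cite{A3} and \cite{O}. The expected answer is that simple
$2$-fusion systems are very scarce: each should either come from a finite
simple group or be a Benson--Solomon system.

Computer searches agree with this. They are usually carried out for the
larger class of reduced fusion systems \cite{AOV1}, which satisfy
$O_2(\calf)=1$ by definition. Andersen, Oliver, and Ventura \cite{AOV3} found
that very few groups of order at most $2^9$ support one. Burrell, Gautam,
Lynd, and van Beek \cite{BGLB} showed that among the roughly $49$ billion
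groups of order $2^{10}$, just nine support one that is indecomposable.

Much less is known for large orders. By Higman \cite{Hi} and Sims \cite{Si},
there are $2^{(2/27+o(1))n^3}$ groups of order $2^n$. Su and Xia \cite{SX} and
Li and Qiao \cite{LQ} have recently shown that almost all of them have class
two, and in class two the reduced fusion systems have been classified (see
\cite[\S1]{BGLB}). However, the exceptions are only shown there to form a
proportion at most $2^{-cn^2}$, which does not affect the leading term. As far
as we know, it has not been ruled out that $2^{(2/27+o(1))n^3}$ groups of
order $2^n$ support simple fusion systems. Our main theorem removes the cubic
term altogether.

\begin{Th}\label{ThA}
There is a constant $c$ such that for each $n\ge2$, as $\calf$ runs through
all saturated fusion systems over all groups $S$ of order $2^n$, the quotients
$S/O_2(\calf)$ fall into at most $2^{cn^{14/5}\log n}$ isomorphism classes. In
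particular, at most $2^{cn^{14/5}\log n}$ groups of order $2^n$ support a
saturated fusion system $\calf$ with $O_2(\calf)=1$.
\end{Th}

Nothing is assumed here about the components of local subsystems of $\calf$:
they may be unknown exotic systems. We do use the classification of finite
simple groups, but only for the finite groups that occur as models of
constrained subsystems. The exponent $14/5$ is probably not optimal, although
it cannot be lowered below $2$ (Example \ref{ex:lower}).

At odd primes we obtain only a weaker statement. Let $O_p^*(\calf)$ be the
largest subgroup of $S$ that is normal in $N_\calf(Q)$ for every
$\calf$-centric $Q\nsg S$. It contains $O_p(\calf)$, with equality if, for
example, all essential subgroups are normal in $S$.

\begin{Th}\label{ThB}
For each prime $p$ there is a constant $c$ such that for each $n\ge2$, as
$\calf$ runs through all saturated fusion systems over all groups $S$ of order
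$p^n$, the quotients $S/O_p^*(\calf)$ fall into at most $p^{cn^{14/5}\log n}$
isomorphism classes.
\end{Th}

The idea is to rebuild $S$ from the top down. Suppose that $S/K$ is known, and
that a morphism $\varphi$, defined on a subgroup of small index, moves $K$.
Then $\varphi$ copies part of $K$ into the known group $S/K$, and this nearly
determines a larger quotient of $S$. There are two difficulties. Recording
$\varphi$ takes about $n^2$ digits, so we gain only if it moves $K$ a long
way. Also, essential subgroups can have very large index in $S$. The following
theorem deals with the second difficulty, and its proof does not use the
classification.

\begin{Th}\label{ThC}
Let $\calf$ be a saturated fusion system over a group $S$ of order $2^n$, and
let $K\nsg S$ be a subgroup that is not normal in $\calf$. Then either
\begin{enuma}
\item there are $P\le S$ of index at most $4n$, $e\le n$, and a homomorphism
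$P\to\Z/2^e\rtimes(\Z/2^e)^\times$ whose kernel does not contain $K$; or
\item there are $K\le R\le S$ with $|S:R|\le2n$, and a finite group $G$ with
$R\in\Syl_2(G)$, such that $\calf_R(G)\le\calf$, $C_G(O_2(G))\le O_2(G)$, and
$K$ is not normal in $G$.
\end{enuma}
\end{Th}

Theorem \ref{ThC} is a pushing up theorem. It rests on the local $C(G,T)$
theorem \cite{A1,BHS}, and on the classical device of comparing local
subgroups by their Thompson subgroups. Related results for fusion systems,
under additional hypotheses, are due to Aschbacher \cite{A2}, Henke \cite{He},
and Andersen, Oliver, and Ventura \cite{AOV2}.

For the first difficulty we prove an analogue of the theorem of Schlichting
\cite{Sc} and Bergman and Lenstra \cite{BL} that an almost invariant subgroup
is close to an invariant one. See \cite{KP,PR} for effective versions for
subspaces and modular lattices. In our situation the maps are only partially
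defined, and almost invariance is known only for short composites. The
submodular function we use is in the spirit of Chermak and Delgado \cite{CD}.

Section 1 contains background. Extensions are counted in Section 2, and almost
invariant subgroups are studied in Section 3. Section 4 is about finite groups
of characteristic $p$. Theorem \ref{ThC} is proved in Section 5, and Theorems
\ref{ThA} and \ref{ThB} in Section 6.

\medskip

\noindent\textbf{Notation:} The prime $p$ is fixed. Logarithms are to base $p$
unless marked otherwise, and implied constants depend only on $p$. We write
$X^g=g^{-1}Xg$ and $\core_G(X)=\bigcap_{g\in G}X^g$. Also,
\begin{itemize}
\item $d(X,Y)=\log|X:X\cap Y|+\log|Y:X\cap Y|$, a metric on the set of
subgroups of a finite $p$-group;
\item $\cala(P)$ is the set of elementary abelian subgroups of maximal rank
$m(P)$ in a $p$-group $P$, and $J(P)=\gen{\cala(P)}$; and
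\item $\Hol(\Z/p^e)=\Z/p^e\rtimes(\Z/p^e)^\times$.
\end{itemize}
A finite group $G$ has \emph{characteristic $p$} if $C_G(O_p(G))\le O_p(G)$. A
\emph{rank one group over $\F_q$}, for $q$ a power of $p$, is a central
quotient of $\SL_2(q)$, $\mathit{SU}_3(q)$, $\mathit{Sz}(q)$, or
${}^2G_2(q)$.


\section{Background on fusion systems and finite groups}

Our terminology for fusion systems is that of \cite{AKO}. The following facts
are found in Sections I.2--I.5 and Theorem III.5.10 there.

\begin{Prop}\label{p:basic}
Let $\calf$ be a saturated fusion system over a finite $p$-group $S$.
\begin{enuma}
\item Each morphism in $\calf$ is a composite of restrictions of
$\calf$-automorphisms of fully normalized $\calf$-centric subgroups.
\item For each $X\le S$, there is $\varphi\in\Hom_\calf(N_S(X),S)$ such that
$\varphi(X)$ is fully normalized. If $X$ is fully normalized, then
$N_\calf(X)$ is saturated, $XC_S(X)$ is $\calf$-centric, and each element of
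$\Aut_\calf(X)$ extends to an element of $\Aut_\calf(XC_S(X))$.
\item If $Q$ is $\calf$-centric and normal in $\calf$, then $\calf$ has a
\emph{model}: a finite group $G$ with $S\in\Syl_p(G)$, $Q\nsg G$,
$C_G(Q)\le Q$, and $\calf_S(G)=\calf$.
\end{enuma}
\end{Prop}

\begin{Lem}\label{l:extend}
Let $\calm\le\calf$ be saturated fusion systems over the same group $S$, and
let $P\le P'\le S$ with $P$ $\calf$-centric. If $\varphi\in\Hom_\calf(P',S)$
and $\varphi|_P$ is in $\calm$, then $\varphi$ is in $\calm$.
\end{Lem}

\begin{proof}
By induction we can assume that $P\nsg P'$. Since $\varphi(P)$ is receptive in
$\calm$, the morphism $\varphi|_P$ extends to some
$\psi\in\Hom_\calm(P',S)$. By \cite[A.8]{BLO}, $\varphi$ and $\psi$ differ by
conjugation by an element of $Z(P)$.
\end{proof}

We need the local $C(G,T)$ theorem in the following form. For odd $d$, the
natural module for the alternating or symmetric group of degree $d$ is the
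space of vectors of even weight in $\F_2^d$.

\begin{Thm}[\cite{A1,BHS}]\label{t:CGT}
Let $G$ have characteristic $2$. Assume that $R\in\Syl_2(G)$ lies in a unique
maximal subgroup of $G$, and that no nontrivial characteristic subgroup of $R$
is normal in $G$. Then $O^2(G)$ is a product of pairwise commuting subnormal
subgroups $L=O^2(L)$, permuted transitively by $R$. Each $L$ has exactly one
noncentral chief factor in $O_2(L)$. The group $L/O_2(L)$ is $\SL_2(2^m)'$
with $m\ge1$ or is alternating of degree $2^r+1\ge5$, and that chief factor is
its natural module.
\end{Thm}

The next lemma is also well known. By a \emph{root group} we mean a Sylow
$2$-subgroup of $\SL_2(q)$, or a subgroup of $\Sigma_d$ generated by a
transposition.

\begin{Lem}\label{l:offender}
Let $N$ be the natural module for $X$, where $X=\GamL_2(q)$ with $q$ even or
$X=\Sigma_d$ with $d\ge5$ odd. Let $A$ be an elementary abelian $2$-subgroup
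of $X\wr\Sigma_t$. Then $|A|\le|N^t:C_{N^t}(A)|$, with equality only if $A$ is
generated by root groups of the factors of $X^t$.
\end{Lem}

\begin{proof}
First let $t=1$ and $A\ne1$. If $X=\Sigma_d$ and the orbits of $A$ have
lengths $d_i$, then $|A|\le\prod d_i$ and the index is $\prod2^{d_i-1}$. If
$A\le\SL_2(q)$, the index is $q$. Otherwise $q\ge4$, and $A$ contains a
semilinear involution whose fixed space is a plane over $\F_{\sqrt q}$. Then
either $|A|=2$ and the index is $q$, or $|A|\le2\sqrt q$ and the index is
$q\sqrt q$. The claim follows in each case.

In general, let $t_j$ be the lengths of the orbits of $A$ on the factors, and
let $A_j$ be the group induced on a factor in the $j$-th orbit by its
stabilizer. Then $|A|\le\prod t_j|A_j|$, while the index is
$\prod|N|^{t_j-1}|N:C_N(A_j)|$. Since $|N|\ge4$, the result follows from the
case $t=1$.
\end{proof}

Besides standard properties of the finite simple groups \cite{GLS}, we use two
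estimates.

\begin{Thm}\label{t:simple}
\begin{enuma}
\item \textup{(\cite{FT,LS}; see \cite[\S5.3]{KL})} Let $r$ be a prime. A
simple group of Lie type in characteristic other than $r$ that is a section of
$\GL_d(r)$ has order at most $d^{O(\log d)}$, uniformly in $r$.
\item \textup{(\cite[Theorems A and B]{GKKL})} A finite quasisimple group $L$
is generated by two elements, and $\dim H^2(L;V)\le18\dim V$ for each finite
$\F_pL$-module $V$.
\end{enuma}
\end{Thm}


\section{Counting extensions}

As in \cite{Hi,Si}, we describe $p$-groups by power-commutator relations. The
point is that only a few of the relations have to be recorded.

\begin{Lem}\label{l:count}
Fix finite $p$-groups $Q$ and $H$, a subgroup $Q_0\le Q$ of index $p^a$, a
normal subgroup $H_0\nsg H$, a homomorphism $\psi_0\colon Q_0\to H/H_0$, and
$\delta\ge1$. Up to isomorphism, there are at most $p^{(a+1)n\delta}$ groups
$T$ of order at most $p^n$ that admit a surjection $\pi\colon T\to Q$ with
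kernel $N$ of order $p^\delta$, and a homomorphism
$\psi\colon\pi^{-1}(Q_0)\to H$, such that $\psi(N)=H_0$, $\psi$ induces
$\psi_0$, and $\core_T(N\cap\Ker\psi)=1$.
\end{Lem}

\begin{proof}
Fix generators $\bar g_1,\dots,\bar g_r$ of $Q$ such that
$\gen{\bar g_1,\dots,\bar g_j}$ has order $p^j$ for each $j$, and equals $Q_0$
when $j=r-a$. Given $T$, choose generators $u_1,\dots,u_\delta$ of $N$ in the
same way, and choose lifts $g_j\in T$ of the $\bar g_j$. Order these as
$u_1,\dots,u_\delta,g_1,\dots,g_r$. For each $j>r-a$, write $g_j^p$, and the
conjugate by $g_j$ of each earlier generator, in the form
\[ u_1^{e_1}\cdots u_\delta^{e_\delta}g_1^{f_1}\cdots g_{j-1}^{f_{j-1}}
\qquad(0\le e_i,f_i<p). \]
This gives at most $an$ relations. The $f_i$ are determined by $Q$, so there
are at most $p^{an\delta}$ possibilities for these relations.

Let $\Gamma$ be the group presented by these generators and relations, and set
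$\Gamma_0=\gen{u_1,\dots,u_\delta,g_1,\dots,g_{r-a}}\le\Gamma$. The relations
show that $|\Gamma:\Gamma_0|\le p^a$, so $\Gamma_0$ is the full preimage of
$Q_0$. The map $\Gamma\to Q$ is known. The map $\Gamma_0\to H$ induced by
$\psi$ is known modulo $H_0$ on each generator, so there are at most
$|H_0|^n\le p^{n\delta}$ possibilities for it. By hypothesis, the kernel of
$\Gamma\to T$ is the core in $\Gamma$ of the intersection of the kernels of
these two maps. Thus these choices determine $T$.
\end{proof}

\begin{Defi}\label{d:exposed}
Let $S$ be a group of order $p^n$. A subgroup $K\nsg S$ is \emph{$b$-exposed}
if there are $P\le S$ of index at most $p^b$, $e\le n$, and a homomorphism
$\psi\colon P\to\Hol(\Z/p^e)$ whose kernel does not contain $K$.
\end{Defi}

If $K$ is not $b$-exposed, then it lies in every subgroup of index at most
$p^b$ (take $\psi$ trivial). If it is $b$-exposed, we can arrange that
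$K\le P$: otherwise, replace $\psi$ by a surjection $PK\to\Z/p$ that is
trivial on $P$.

\begin{Prop}\label{p:lists}
Fix positive integers $n,b,s$. For each $p$-group $Q$ and each $\delta\ge1$,
there is a set $\call(Q,\delta)$ of at most $p^{O(\delta(bn+n^2/s))}$
isomorphism classes of groups with the following property. Let $|S|=p^n$, let
$K\nsg S$ with $S/K\cong Q$, and assume one of these conditions:
\begin{enumi}
\item $K$ is $b$-exposed.
\item There are $K\le P\le S$ with $|S:P|\le p^b$, and a homomorphism
$\varphi\colon P\to S$, such that $|K:K\cap\varphi^{-1}(K)|\ge p^s$.
\item There are $K\le P\le S$ with $|S:P|\le p^b$, and a finite group $G$ with
$P\in\Syl_p(G)$, such that $G/O_p(G)$ is a quasisimple rank one group and
$|K:\core_G(K)|\ge p^s$.
\end{enumi}
Then there is $K'\nsg S$ with $K'<K$ and $S/K'\in\call(Q,\log|K:K'|)$.
\end{Prop}

\begin{proof}
In each case we give a surjection $\psi\colon P\to H$, where $K\le P$ and
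$K\nleq\Ker\psi$. Set $K'=\core_S(K\cap\Ker\psi)$ and $\delta=\log|K:K'|$, and
apply Lemma \ref{l:count} to $T=S/K'$. There are $p^{O(bn)}$ choices for
$Q_0=P/K$, since a group of order at most $p^n$ has fewer than $p^n$ maximal
subgroups. It remains to count the triples $(H,H_0,\psi_0)$. We show that
there are $p^{O(n)}$ of them in case (i), and that in the other cases there are
$p^{O(n^2)}$ and $\delta\ge s$.

\step{(i)} Take $\psi$ as in Definition \ref{d:exposed}, with image $H$. Each
section of $\Hol(\Z/p^e)$ has a cyclic normal subgroup whose quotient is
abelian on two generators. So $H$ and $H_0$ are each generated by three
elements, and there are $p^{O(n)}$ choices for them. Fix such a cyclic normal
subgroup $C$ in $H/H_0$. There are at most $|Q_0|^2$ choices for $\psi_0$
modulo $C$. Once this is chosen, $\psi_0$ is determined by its restriction
$\psi_0^{-1}(C)\to C$ and by its values on two more elements. This leaves at
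most $p^{3n}$ choices.

\step{(ii)} Let $\psi$ be the composite of $\varphi$ with $S\to Q$. Then
$\delta\ge s$. Since $H\le Q$, there are at most $p^{n^2}$ choices for each of
$H$, $H_0$, and $\psi_0$.

\step{(iii)} Set $K_0=\core_G(K)$, and let $\psi$ be the projection onto
$H=P/K_0$. Again $\delta\ge s$. It suffices to show that given $Q$, there are
$p^{O(n^2)}$ possibilities for $G/K_0$.

Set $X=O_p(G)/K_0$ and $L=G/O_p(G)$. Let $f\colon X\to Q$ be induced by the
inclusion into $S$, and let $\gamma_1,\gamma_2\in G$ generate $G$ modulo
$O_p(G)$. The elements of $X$ whose $\gen{\gamma_1,\gamma_2}$-orbit lies in
$\Ker f$ form a normal subgroup of $G/K_0$ inside $K/K_0$. So the identity is
the only such element.

Choose $x_1,\dots,x_n\in X$ so that each element of $X$ has the form
$x_1^{e_1}\cdots x_n^{e_n}$ with $0\le e_i<p$. Record such a word for each
$x_i^{\gamma_j}$, and record the elements $f(x_i)\in Q$. There are at most
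$p^{3n^2}$ possible records. The words define two endomorphisms of the free
group on the $x_i$. A word is trivial in $X$ if and only if its images under
all composites of these endomorphisms map to $1\in Q$. So the record
determines $X$ and the action of $\gamma_1$ and $\gamma_2$ on it.

There are $p^{O(n)}$ choices for $L$ together with a pair of generators, and
then the homomorphism $L\to\Out(X)$ is determined. The number of extensions
that induce it is at most $|H^2(L;Z(X))|$, which is at most $p^{18n}$ by
Theorem \ref{t:simple}(b).
\end{proof}


\section{Almost invariant subgroups}

The \emph{depth} of a morphism $\varphi\in\Hom_\calf(P,S)$ is $\log|S:P|$. The
composite of two morphisms, taken on the largest subgroup where it is defined,
has depth at most the sum of their depths. We now look at what happens when
conditions (i) and (ii) in Proposition \ref{p:lists} fail.

\begin{Prop}\label{p:invariant}
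Let $\calf$ be a fusion system over a finite $p$-group $S$, let $a,s\ge1$ be
integers, and set $b=2400s^3a$. Assume that $K\nsg S$ is not $b$-exposed, and
that $|K:K\cap\varphi(K)|\le p^s$ for each morphism $\varphi$ of depth at most
$b$. Then there is $K^*\nsg S$ such that $d(K,K^*)\le5s$, $K^*$ is not
$a$-exposed, and $\alpha(K^*)=K^*$ for each morphism $\alpha$ of depth at most
$a$.
\end{Prop}

\begin{proof}
Set $\ell=2400s^3$. For $0\le j\le\ell$, let $\calk_j$ be the set of all
subgroups $\varphi(K)$ with $\varphi$ of depth at most $ja$. For a probability
measure $\mu$ on $\calk_\ell$, a number $\lambda\in[\frac13,\frac23]$, and
$X\le S$, set
\begin{align*}
c_\lambda(X,\mu)&=\sum_H\mu(H)\bigl((1-\lambda)\log|X:X\cap H|
+\lambda\log|H:X\cap H|\bigr)\\
&=(1-\lambda)\log|X|+\lambda\log|K|-\sum_H\mu(H)\log|X\cap H|.
\end{align*}
If $XY=YX$, then $XY\cap H\supseteq(X\cap H)(Y\cap H)$, and hence
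\begin{equation}\label{e:submod}
c_\lambda(XY,\mu)+c_\lambda(X\cap Y,\mu)\le c_\lambda(X,\mu)+c_\lambda(Y,\mu).
\end{equation}
Set $f_\lambda(\mu)=\min_Xc_\lambda(X,\mu)$. Taking $X=K$ shows that
$0\le f_\lambda(\mu)\le s$.

Let $M_j$ be the maximum of $\int_{1/3}^{2/3}f_\lambda(\mu)\,d\lambda$ over all
$\mu$ on $\calk_j$ that are invariant under conjugation by $S$. Since
$0\le M_j\le s/3$, there is $j<\ell$ such that
\begin{equation}\label{e:slow}
M_{j+1}-M_j\le1/(7200s^2).
\end{equation}
Fix this $j$, and a measure $\mu$ that attains $M_j$.

\step{Step 1:} We first construct $K^*$. If $X$ minimizes $c_\lambda(-,\mu)$,
then $d(X,H)\le3s$ for some $H\in\calk_j$. So $d(X,K)\le5s$, and the slope
$\log|K|-\log|X|$ of the affine function $\lambda\mapsto c_\lambda(X,\mu)$ is
an integer in $[-3s,3s]$. The concave function
$\lambda\mapsto f_\lambda(\mu)$ thus has at most $6s+1$ slopes, and is affine
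on some interval $I$ of length $|I|\ge1/(21s)$. The minimizers are the same at
all interior points of $I$, and they all have the same order.

Let $X$ be one of them. Its $S$-conjugates are also minimizers. If $X$ were not
normal in $S$, we could choose $g\notin N_S(X)$ normalizing $N_S(X)$. Then
$XX^g$ would be a larger minimizer by \eqref{e:submod}. So $X\nsg S$, and we
set $K^*=X$.

Each subgroup that contains all members of $\calk_j$ contains $X$, since
otherwise intersecting with it would decrease $c_\lambda(X,\mu)$. Let
$\psi\colon P\to\Hol(\Z/p^e)$ be as in Definition \ref{d:exposed} with
$|S:P|\le p^a$, and let $\varphi$ have depth at most $ja$. Then $\psi\varphi$
is defined on a subgroup of index at most $p^b$, so its kernel contains $K$.
Thus $\Ker\psi$ contains all members of $\calk_j$, and hence contains $X$. So
$X$ is not $a$-exposed.

\step{Step 2:} Set $\eta=|I|/4$. We claim that
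\begin{equation}\label{e:gap}
c_\lambda(Y,\mu)\ge f_\lambda(\mu)+\eta\quad\text{for all $Y\ne X$ and all
$\lambda$ in the middle half of $I$.}
\end{equation}
If $|Y|\ne|X|$, this holds because $c_\lambda(Y,\mu)-f_\lambda(\mu)$ is
nonnegative and affine on $I$, with nonzero integer slope. If $|Y|=|X|$, then
it holds for $XY$, and hence for $Y$ by \eqref{e:submod}.

\step{Step 3:} Let $\alpha$ have depth at most $a$, and let $P$ be its image.
By Step 1, its domain contains $X$ and all members of $\calk_j$, and $X\le P$.
The image $\alpha\mu$ of $\mu$ is a measure on $\calk_{j+1}$. For each
$Y\le S$,
\begin{equation}\label{e:push}
c_\lambda(Y,\alpha\mu)\ge c_\lambda(Y\cap P,\alpha\mu)
=c_\lambda(\alpha^{-1}(Y\cap P),\mu)\ge f_\lambda(\mu).
\end{equation}
Let $\nu$ be the average of the $S$-conjugates of $\alpha\mu$, and set
$\mu'=\frac12(\mu+\nu)$. By \eqref{e:push},
$f_\lambda(\nu)\ge f_\lambda(\mu)$, and so
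$f_\lambda(\mu')\ge f_\lambda(\mu)$ for all $\lambda$.

Suppose that $\alpha(X)\ne X$, and let $\lambda$ be in the middle half of $I$.
Since $X\nsg S$, \eqref{e:gap} gives
$c_\lambda(X,\nu)=c_\lambda(\alpha^{-1}(X),\mu)\ge f_\lambda(\mu)+\eta$.
Together with \eqref{e:gap} for $Y\ne X$, this shows that
$f_\lambda(\mu')\ge f_\lambda(\mu)+\eta/2$. Hence
$M_{j+1}-M_j\ge|I|^2/16\ge1/(7056s^2)$, which contradicts \eqref{e:slow}.
\end{proof}


\section{Groups of characteristic \texorpdfstring{$p$}{p}}

A group of characteristic $p$ is generated by elements that induce morphisms
of small depth, together with subgroups of rank one over very large fields.
More precisely:

\begin{Prop}\label{p:generate}
Let $n$ be sufficiently large, and let $m_0\ge n^{1/5}$. Let $G$ have
characteristic $p$, let $R\in\Syl_p(G)$ have order at most $p^n$, and let
$R\le M<G$. Then either
\begin{enuma}
\item there is $g\in G\sminus M$ with $|R:R\cap R^g|\le p^{4m_0}$; or
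\item there is $G_1\le G$ such that $G_1\nleq M$, $R\cap G_1\in\Syl_p(G_1)$,
$|R:R\cap G_1|\le p^{m_0}$, and $G_1/O_p(G_1)$ is a quasisimple rank one group
over $\F_q$ with $q>p^{m_0}$.
\end{enuma}
\end{Prop}

\begin{proof}
We can assume that $M$ contains every proper subgroup of $G$ that contains
$R$. Set $Q=O_p(G)$. Then $G/Q$ acts faithfully on $Q/\Phi(Q)$, so it embeds
in $\GL_n(p)$. In particular, $\log|G/Q|\le n^2$, and $R/Q$ has exponent at
most $pn$.

Set $N=\core_G(M)$ and $\bar G=G/N$. By the Frattini argument,
$N_G(R\cap N)\nleq M$. So $R\cap N=Q$, and $N/Q$ has order prime to $p$. By
Sylow's theorem, each $\bar g\in\bar G$ has a lift $g$ such that
$|R:R\cap R^g|=|\bar R:\bar R\cap\bar R^{\bar g}|$. Thus (a) can be checked in
$\bar G$. Let $Y$ be a minimal normal subgroup of $\bar G$. Then
$Y\nleq\bar M$, so $\bar G=Y\bar R$, and $Y$ is not a $p$-group.

\step{Step 1:} Assume that $Y$ is abelian. It is then an irreducible
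$\bar R$-module of dimension $O(n^2)$, and $Y\cap\bar M=1$. It is induced from
a primitive module $Y_1$ for a subgroup $R_1$ of index $O(n^2)$. All abelian
normal subgroups of $R_1/C_{R_1}(Y_1)$ are cyclic. So this group has a cyclic
subgroup of index at most $2$ \cite[Theorem 5.4.10]{G}, and has order $O(n)$.
Each $1\ne\bar g\in Y_1$ is therefore centralized by a subgroup of index
$O(n^3)$ in $\bar R$, and (a) holds.

\step{Step 2:} Otherwise, $Y$ is a product of $k=O(n^2)$ simple groups permuted
transitively by $\bar R$. Let $T$ be one of them, and set $C=C_{\bar R}(T)$.
Then $T\nleq\bar M$. If $T$ is alternating, then its degree is $O(n^2)$, and a
$3$-cycle outside $\bar M$ has $O(n^8)$ conjugates under $\bar R$. If $T$ has
bounded order or is of Lie type in characteristic other than $p$, then
$|\bar R:C|\le k|\Aut(T)|\le n^{O(\log n)}$ by Theorem \ref{t:simple}(a). In
all of these cases (a) holds.

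So let $T$ be of Lie type in characteristic $p$, and set $U=\bar R\cap T$.
Then $|\bar R:UC|\le k|\Out(T)|=O(n^4)$. The group $T$ is generated by the
groups $X=O^{p'}(X_0)$, where $X_0\ge U$ is a parabolic subgroup with Levi
factor of rank one. Choose such an $X\nleq\bar M$. Then $X/O_p(X)$ is a rank
one group over some $\F_q$, and $|U:O_p(X)|\le q^3$. If $q\le p^{m_0}$, then
(a) holds, since $X$ normalizes $O_p(X)C$.

\step{Step 3:} Assume that $q>p^{m_0}$. Let $P$ and $Q_1$ be the preimages in
$R$ of $UC$ and $O_p(X)C$. By the Frattini argument, there is
$G_1\le N_G(Q_1)$ with $P\le G_1$ and $\bar G_1=X\times C$. Choose $G_1$
minimal with these properties. Then $G_1\nleq M$ and
$P=R\cap G_1\in\Syl_p(G_1)$.

The group $L=G_1/Q_1$ has a normal $p'$-subgroup $N_1$ with
$L/N_1\cong X/O_p(X)$. By minimality, $L=O^{p'}(L)$, and the Frattini argument
shows that all Sylow subgroups of $N_1$ are normal. So the chief factors of
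$L$ in $N_1$ are modules for $L/N_1$ of dimension $O(n^2)$, in characteristics
other than $p$. They are trivial by Theorem \ref{t:simple}(a), since
$q>p^{m_0}$. Thus all $p$-elements of $L$ centralize $N_1$. So $N_1\le Z(L)$,
and $L$ is quasisimple. As $q$ is large, the known Schur multipliers show that
$L$ is a rank one group over $\F_q$, and (b) holds.
\end{proof}

Over a very large field, almost invariance implies invariance.

\begin{Prop}\label{p:rigid}
Let $G$ be a finite group, and set $Q=O_p(G)$. Assume that $L=G/Q$ is a
quasisimple rank one group over $\F_q$, where $q=p^m>n$, and that
$P\in\Syl_p(G)$ has order at most $p^n$, with $n$ sufficiently large. Let
$K\le P$ be normalized by $N_G(P)$. If $d(K,K_0)<m/\log_2n$ for some normal
$p$-subgroup $K_0$ of $G$, then $K\nsg G$.
\end{Prop}

\begin{proof}
Set $f=m/\log_2n$ and $U=P/Q$, and write $B=N_L(U)=U\rtimes H$. Then
$U=[U,H]$, and $Z(U)$ is an irreducible $H$-module of order $q$. We use the
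standard description of the irreducible modules for $L$ in characteristic $p$
(see \cite{Hu}).

\step{Step 1:} We claim that if $V$ is an $\F_pL$-module of dimension at most
$n$, then each $B$-submodule $W$ of dimension less than $f$ lies in $C_V(L)$.

Let $V_1$ be a nontrivial composition factor of $V$, and consider an
irreducible $B$-submodule of $V_1$, of dimension $e$. It is centralized by
$U$, and $H$ acts on it through a character $\chi$ with values in $\F_{p^e}$.
This $\chi$ is the highest weight of an irreducible constituent $V_2$ of
$V_1\otimes\overline{\F}_p$. As $V_2$ is neither trivial nor the Steinberg
module, which has dimension $|U|>n$, it is determined by $\chi$. So $V_2$ is
isomorphic to its $e$-th Frobenius twist. By Steinberg's tensor product
theorem, it has at least $m/e$ nontrivial tensor factors. Hence
$2^{m/e}\le n$, and $e\ge f$.

It follows that $W$ meets only the trivial factors in a composition series of
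$V$. So $H$ centralizes $W$, and hence so does $B$. Each vector in $W$ thus
generates a quotient of $\F_p[L/B]$, which is the sum of the trivial module
and the Steinberg module. Since $|U|>n$, the claim follows. Dually, each
$B$-submodule of codimension less than $f$ contains $[V,L]$.

\step{Step 2:} The group $KQ/Q$ is normal in $B$ and has order less than $q$,
so $K\le Q$. Set $K_1=\core_G(KK_0)\ge K_0$. By Step 1, $L$ centralizes the
intersection of $KK_0/K_1$ with $\Omega_1(Z(Q/K_1))$. So this intersection is
trivial, and $KK_0=K_1\nsg G$.

Hence $K$ has index less than $p^f$ in $K_2=\gen{K^G}$. By Step 1, the image of
$K$ in the $L$-module $K_2/[K_2,Q]\Phi(K_2)$ is a submodule, and so it is the
whole module. Since $K\nsg Q$, this implies that $K=K_2$.
\end{proof}


\section{Pushing up at the prime \texorpdfstring{$2$}{2}}

In proving Theorem \ref{ThC}, we can replace $\calf$ by a minimal saturated
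subsystem over $S$ in which $K$ is not normal. We do so throughout this
section, and set
\[ \calm=N_\calf(K)\qquad\text{and}\qquad C=O_2(\calf). \]
Thus $N_\calf(C')\le\calm$ whenever $C<C'\nsg S$.

By a \emph{local group} we mean a group $G$ of characteristic $2$, with a Sylow
$2$-subgroup $R\le S$, such that $\calf_R(G)\le\calf$, $C\nsg G$, and $O_2(G)$
is $\calf$-centric. It is \emph{bad} if $\calf_R(G)\nleq\calm$. Bad local
groups exist by Proposition \ref{p:basic}, and $K$ is not a normal subgroup of
any of them. For $C\le P\le S$, set
\[ \sigma(P)=\bigl(m(P/C),\,|J(P/C)|,\,|P|\bigr), \]
and order these triples lexicographically. Then $\sigma$ is invariant under
$\calf$-conjugacy, and strictly increasing with respect to inclusion.

\begin{Hyp}\label{h:bad}
Let $G$ be a bad local group with Sylow $2$-subgroup $R$, chosen so that
$\sigma(R)$ is maximal and no proper subgroup of $G$ containing $R$ is bad.
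Assume that $|S:R|>2n$. Set $E=O_2(G)$ and $B=O^2(G)$, and fix
$g\in N_S(R)\sminus R$ with $g^2\in R$.
\end{Hyp}

These hypotheses are in force in Lemmas \ref{l:max}--\ref{l:dihedral}.

\begin{Lem}\label{l:max}
\begin{enuma}
\item If $C\le X\le S$ and $\Aut_\calf(X)\ne\Aut_\calm(X)$, then
$\sigma(N_S(X))\le\sigma(R)$. If equality holds, then $N_S(X)$ is a Sylow
$2$-subgroup of a bad local group.
\item We have $N_S(E)=R$, and $R$ lies in a unique maximal subgroup of $G$. If
$N\nsg G$ and $B\nleq N$, then $N\cap R\le E$.
\item If $C\le X\le E$, $X\nsg G$, and $[X,B]\ne1$, then $N_S(X)=R$.
\end{enuma}
\end{Lem}

\begin{proof}
We first claim that if $C\le P$ and $\sigma(P)\ge\sigma(R)$, then each
$\varphi\in\Hom_\calf(P,S)$ is in $\calm$. Otherwise, by Proposition
\ref{p:basic}(a), there is a fully normalized centric subgroup $Q$, containing
an $\calf$-conjugate of $P$, such that the model of $N_\calf(Q)$ is bad. Then
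$\sigma(N_S(Q))\le\sigma(R)\le\sigma(Q)$. So $Q=S$ and $|R|=|S|$, a
contradiction.

\step{(a)} Assume that $\sigma(N_S(X))\ge\sigma(R)$. Choose
$\varphi\in\Hom_\calf(N_S(X),S)$ with $X'=\varphi(X)$ fully normalized. By the
claim, $\varphi$ is in $\calm$, so $X'$ has an $\calf$-automorphism that is
not in $\calm$. This extends to $X'C_S(X')$. Hence the model of the normalizer
of $X'C_S(X')$ in $N_\calf(X')$ is a bad local group, with Sylow $2$-subgroup
$N_S(X')$. By maximality, $\sigma(N_S(X))=\sigma(R)$ and
$\varphi(N_S(X))=N_S(X')$. Now transport the model back by $\varphi^{-1}$.

\step{(b)} The elements of $G$ that induce $\calm$-automorphisms of $E$ form a
subgroup $M\ge R$. By Lemma \ref{l:extend}, a subgroup of $G$ containing $R$
is bad exactly when it is not contained in $M$. So $M$ is the unique maximal
subgroup containing $R$, and $N_S(E)=R$ by (a). If $N\nsg G$ and $B\nleq N$,
then $NR\le M$. Since $G=N\cdot N_G(N\cap R)$, we get $N\cap R\nsg G$.

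\step{(c)} Suppose that $N_S(X)>R$. By the claim and Proposition
\ref{p:basic}(b), we can transport $G$ by a morphism in $\calm$ and assume
that $X$ is fully normalized. By (b), $C_R(X)\le E$. Since $E$ normalizes
$C_S(X)$ and $N_S(E)=R$, this implies that $C_S(X)\le E$. So $XC_S(X)$ is
centric and normal in $G$. By Lemma \ref{l:extend}, $G$ induces an
automorphism of it that is not in $\calm$. As it is normalized by $N_S(X)>R$,
this contradicts (a).
\end{proof}

In particular, $B$ centralizes $C$. \emph{From now on we work modulo $C$}:
subgroups of $S$ and $G$ that contain $C$ are identified with their images in
$S/C$ and $G/C$, and centres, centralizers, commutators, and Frattini and
Thompson subgroups are taken in those quotients. We return to $S$ itself
whenever $K$ is involved. Set
\[ Y=[E,B],\qquad J=J(R),\qquad Z=\Omega_1(Z(J)). \]

\begin{Lem}\label{l:blocks}
We have $Y\le\Omega_1(Z(E))$ and $C_G(Y)=E$. There are a power $q$ of $2$, and
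subgroups $B_i=O^2(B_i)\le B$ and $A_i\le R/E$ for $1\le i\le k$, permuted
transitively by $R$, such that the following hold with $Y_i=[E,B_i]$.
\begin{enuma}
\item $B=\gen{B_1,\dots,B_k}$ and $Y=Y_1\cdots Y_k$. The group $(B_iE/E)A_i$ is
isomorphic to $\SL_2(q)$, with Sylow $2$-subgroup $A_i$ and natural module
$N_i=Y_i/C_{Y_i}(B_i)$. Also, $[Y_i,A_j]=1$ for $i\ne j$.
\item $YY^g\le J$, $[Y,Y^g,Y^g]=1$, and
$JE/E=Y^gE/E=A_1\times\cdots\times A_k$.
\item $E_1=C_R(Y_1)$ is the kernel of the action of $N_R(Y_1)$ on $N_1$. Also,
$[E_1,B_1]=Y_1$, and $B_1$ centralizes $\Phi(E_1)$.
\item $\sigma(N_S(Y_1Z))\le\sigma(R)$. If equality holds, then $N_S(Y_1Z)$ is a
Sylow $2$-subgroup of a bad local group.
\end{enuma}
\end{Lem}

\begin{proof}
Let $C_1$ be the largest $g$-invariant subgroup of $E$ that is normal in $G$.
By Lemma \ref{l:max}(c), $B$ centralizes $C_1$. So no nontrivial element of
odd order centralizes $E/C_1$, and $G/C_1$ and $G/C$ have characteristic $2$.
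No nontrivial characteristic subgroup of $R/C_1$ is normal in $G/C_1$, so
Theorem \ref{t:CGT} applies to that group.

The subgroup $C'=\Omega_1(Z(S))$ lies in $N_S(E)=R$ and centralizes $E$, so
$C'\le Z(E)$. If $B$ centralized $C'$, then we would have
$\calf_R(G)\le N_\calf(C')\le\calm$. So $B$ acts nontrivially on
$\Omega_1(Z(E))$. Since $R$ permutes the factors in Theorem \ref{t:CGT}
transitively, all noncentral chief factors of $B$ in $E$ lie in
$\Omega_1(Z(E))$. Hence $Y\le\Omega_1(Z(E))$, and $Y/C_Y(B)$ is the direct sum
of the natural modules for these factors. By Lemma \ref{l:max}(b), $G/E$ acts
faithfully on this sum, and so it embeds in one of the wreath products of
Lemma \ref{l:offender}.

\step{(a,b)} Every $R$-invariant subgroup between $Y$ and $E$ is normal in $G$.
Since $g$ normalizes $YY^g$, Lemma \ref{l:max}(c) shows that $Y^g\nleq E$. The
groups $Y$ and $Y^g$ are abelian and normal in $R$, so $[Y,Y^g,Y^g]=1$. They
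are interchanged by $g$, so $|Y^gE/E|=|Y:C_Y(Y^g)|$. By Lemma
\ref{l:offender}, $Y^gE/E$ is generated by root groups. The root groups
$A_1,\dots,A_k$ contained in $R/E$ are permuted transitively by $R$, so
$Y^gE/E$ is their direct product.

In the linear case, let $B_i$ be $O^2$ of the preimage of the factor
$\SL_2(q)'$ that corresponds to $A_i$. In the alternating case, set $q=2$. If
$A_i$ is generated by the transposition $(u\,v)$, let $B_i$ be $O^2$ of the
preimage of $\gen{(0\,u\,v)}$, where $0$ is the point fixed by the Sylow
$2$-subgroup of that factor in $R/E$. Then (a) holds in both cases.

Let $A\in\cala(R)$. Since $|A|\ge|C_A(Y)Y|$, we have
$|AE/E|\ge|Y:C_Y(A)|$. By Lemma \ref{l:offender}, equality holds and
$AE/E\le A_1\cdots A_k$. Also $C_Y(A)\le A$, so $C_A(Y)Y\in\cala(R)$. Thus
$Y\le J$, and $Y^g\le J$ since $g$ normalizes $J$. This proves (b).

\step{(c)} If $r\in N_R(Y_1)=N_R(B_1)$ centralizes $N_1$, then $[r,B_1]\le E$.
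By the three subgroups lemma, $r$ centralizes $Y_1=[Y_1,B_1]$. This proves the
first statement, and shows that $B_1$ centralizes $E_1/E$. It also centralizes
$E/Y_1$, so $[E_1,B_1]=Y_1$. Since $Y_1\le\Omega_1(Z(E_1))$, it follows that
$B_1$ centralizes all squares in $E_1$.

\step{(d)} We have $Z\le C_R(Y)=E$, so $B_1$ normalizes the preimage $X\le S$
of $Y_1Z$. If $K\le E$, then $B_1$ normalizes $XK$. It does not normalize $K$,
since otherwise $K\nsg G$. So (d) follows from Lemma \ref{l:max}(a) applied to
$XK$, since $N_S(X)\le N_S(XK)$.

If $K\nleq E$, then $K\cap R\nleq E$ since $N_S(E)=R$. Choose $t\in K\cap R$
with $1\ne tE\in Z(R/E)$. Then $t$ centralizes each $A_i$, and so normalizes
each $B_i$. It does not centralize $BE/E$, and hence by transitivity does not
centralize $B_1E/E$. So $[B_1,t]$ does not act on $X$ as a $2$-group. Thus
$B_1$ does not normalize $\Aut_K(X)$, which is normal in $\Aut_\calm(X)$. Now
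apply Lemma \ref{l:max}(a) to $X$.
\end{proof}

Set $S_1=N_S(J)$. Let $\caly$ be the set of $S_1$-conjugates of $Y_1$, and set
$\Omega=\{XZ\mid X\in\caly\}$. By Lemma \ref{l:blocks}(a,b), $J$ acts on $Y_1$
as $A_1$, and $Y_1\cap Z$ is the preimage of $C_{N_1}(A_1)$. So each
$X\in\caly$ is normal in $J$, and
\begin{equation}\label{e:cent}
|X:X\cap Z|=|J:C_J(X)|=q,\qquad C_J(u)=C_J(X)\ \text{ for all }u\in X\sminus Z.
\end{equation}

\begin{Lem}\label{l:pairs}
\begin{enuma}
\item Each member of $\Omega$ fails to commute with exactly one other member.
Thus $\Omega$ is partitioned into $l$ pairs, and $l\le n$.
\item The stabilizer in $S_1$ of each member of $\Omega$ has Thompson subgroup
$J$. The kernel of the action of $S_1$ on $\Omega$ lies in $N_R(Y_1)$.
\item There is $A\in\cala(S_1)$ with $A\nleq J$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} Some $Y_i^g$ does not centralize $Y_1$. Let $X,X'\in\caly$ be any
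two members that do not centralize $Y_1$. By \eqref{e:cent}, both map onto
$A_1$. For $u\in X\sminus Z$, the $q$ commutators $[u,y]$ with $y\in Y_1$ are
distinct in $N_1$, and by \eqref{e:cent} they are all of the commutators
$[u,j]$ with $j\in J$. So by Lemma \ref{l:blocks}(c),
\begin{equation}\label{e:frattini}
[u,j]\in\Phi(E_1)\ \Longrightarrow\ [u,j]=1\qquad(j\in J).
\end{equation}
The same holds for elements of $X'\sminus Z$.

Fix $u\in X\sminus Z$, set $J_1=J\cap E_1$, and choose $u'\in X'$ such that
$w=uu'\in J_1$. For $j\in C_{J_1}(u)$ we have $[u',j]=[w,j]\in\Phi(E_1)$, so
$[w,j]=1$. Since $J_1=Y_1C_{J_1}(u)$, this shows that $w$ centralizes $J_1$.
Also $[u,u']=w^2\in\Phi(E_1)$, so $w^2=1$ and $w$ centralizes $u$. By
\eqref{e:cent}, $w$ centralizes $J_1X=J$. Thus $w\in Z$, and $XZ=X'Z$.

The $l$ pairs generate nonabelian subgroups that commute with each other. None
of them lies in the product of the others, so $l\le n$.

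\step{(b)} The stabilizer of $Y_1Z$ contains $J$, so the first statement
follows from Lemma \ref{l:blocks}(d). The kernel normalizes $YZ\nsg G$, and so
lies in $R$ by Lemma \ref{l:max}(c). It normalizes $Y_1$ since the subgroups
$Y_iZ$ are distinct.

\step{(c)} Otherwise $J(S_1)=J$, so $N_S(S_1)=S_1$ and $S_1=S$. Then
$N_S(Y_1Z)$ has index $2l$ in $S$. By (b) and Lemma \ref{l:blocks}(d), its
order is at most $|R|$. This contradicts the assumption that $|S:R|>2n$.
\end{proof}

\begin{Lem}\label{l:k=1}
Let $A\in\cala(S_1)$ with $A\nleq J$.
\begin{enuma}
\item We have $q=2$, and $A$ induces on $\Omega$ the group of all $2^l$
permutations that preserve each pair.
\item The group $G$ in Hypotheses \ref{h:bad} can be chosen so that $k=1$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} By Lemma \ref{l:pairs}(b), $A$ fixes no member of $\Omega$. Let
$A_0$ be the kernel of its action on $\Omega$. Call an orbit $\Delta$ of $A$
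on the set of pairs \emph{folded} if some element of $A$ interchanges the two
members of a pair in $\Delta$. Set $\epsilon_\Delta=2$ if $\Delta$ is folded.
Otherwise set $\epsilon_\Delta=1$, and note that $|\Delta|\ge2$. Since $A$ is
abelian,
\begin{equation}\label{e:A0}
|A:A_0|\le\prod\nolimits_\Delta\epsilon_\Delta|\Delta|.
\end{equation}
We compare $A$ with another elementary abelian subgroup of $S_1$.

\step{Step 1:} By Lemma \ref{l:blocks}(c), $V_1=E_1/C_{E_1}(B_1)$ is an
$\SL_2(q)$-module with $[V_1,B_1]=N_1$ and $C_{V_1}(B_1)=1$. The fixed points
of a Sylow subgroup on a module lie in the sum of the fixed points and the
commutator submodule of the whole group. So $C_{V_1}(A_1)\le N_1$ if $q\ge4$,
and this also holds if $q=2$, when $V_1=N_1$.

For $X=Y_1^h\in\caly$, conjugating by $h$ gives a group $E_X\ge C_J(X)$, a
projection $\pi_X\colon E_X\to V_X$, a natural submodule $N_X\le V_X$, and a
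root group $A_X$ acting on it. By Lemma \ref{l:pairs}(b),
$A_0\le N_R(Y_1)^h$, so $\pi_X$ is $A_0$-equivariant.

For each $\Delta$, choose $X_\Delta\in\caly$ such that $X_\Delta Z$ belongs to
a pair in $\Delta$. Represent each of the other pairs in $\Delta$ by one
conjugate $X_\Delta^a$ with $a\in A$, equipped with the data of $X_\Delta$
conjugated by $a$. The $l$ chosen subgroups commute, and generate an
elementary abelian group $\widehat Y$.

Let $X\ne X'$ be two of them. The pair of $X'$ centralizes the pair of $X$. So
$\pi_X(X')\le C_{N_X}(A_X)$, and $[X',J]\le\Phi(E_X)\le\Ker\pi_X$. On the
other hand, $\pi_X(X)=N_X$ and $\pi_X([X,J])=C_{N_X}(A_X)$. Hence the $\pi_X$
define a surjection of $\widehat Y$ onto $\prod_XN_X$, a group of order
$q^{2l}$.

Set $F_\Delta=\pi_{X_\Delta}(\widehat Y\cap A)$ and
$I_\Delta=A_0/C_{A_0}(X_\Delta)$. The image of an element of
$\widehat Y\cap A$ in $\prod_XN_X$ is determined by its coordinates at the
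$X_\Delta$. Also, $C_{A_0}(X_\Delta)$ centralizes all $A$-conjugates of
$X_\Delta$. So the elementary abelian group $C_{A_0}(\widehat Y)\widehat Y$ has
order at least $|A_0|\prod_\Delta q^{2|\Delta|}/(|I_\Delta||F_\Delta|)$. Its
order is at most $|A|$, and therefore
\begin{equation}\label{e:compare}
\prod\nolimits_\Delta\frac{q^{2|\Delta|}}{|I_\Delta||F_\Delta|}\le|A:A_0|.
\end{equation}

\step{Step 2:} Fix $\Delta$, and set $X=X_\Delta$. The group $I_\Delta$ acts
faithfully on $N_X$ and centralizes $F_\Delta$. So
$|I_\Delta||F_\Delta|\le q^2$ by Lemma \ref{l:offender}. We claim that
$|I_\Delta||F_\Delta|\le q$ if $\Delta$ is folded.

In that case there is $a\in A$ with $[X,X^a]\ne1$. The group
$\widehat Y\cap A$ centralizes $X$ and $a$, and hence $X^a$. So $F_\Delta$
lies in the $\F_q$-line $C_{N_X}(A_X)$. Suppose that some $e\in A_0$ acts on
$N_X$ as a nontrivial element of $A_X$. By Lemma \ref{l:blocks}(c), it acts on
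$X$ in the same way as some $u\in X^a\sminus Z$. It then acts on $X^a$ in the
same way as $u^a\in X$. So $c=eu^au$ centralizes both $X$ and $X^a$, and lies
in $E_X$. Since $e^2=1$, we get $1\ne[u,u^a]=c^{-2}\in\Phi(E_X)$, contradicting
\eqref{e:frattini}.

So either $I_\Delta=1$, or $q\ge4$ and $I_\Delta$ is generated by an involution
that is not $\F_q$-linear. In the latter case $|F_\Delta|\le\sqrt q$. This
proves the claim.

\step{Step 3:} If $\Delta$ is not folded, its factor in \eqref{e:compare} is at
least $q^{2|\Delta|-2}>|\Delta|$. If $\Delta$ is folded, its factor is at
least $q^{2|\Delta|-1}\ge2|\Delta|$, and the last inequality is strict unless
$q=2$ and $|\Delta|=1$. Comparing with \eqref{e:A0}, we see that $q=2$, that
each orbit is a single folded pair, and that $|A:A_0|=2^l$.

\step{(b)} Set $R'=N_{S_1}(Y_1Z)$. The subgroups $Y_1Z,\dots,Y_kZ$ lie in
distinct pairs, and $N_R(Y_1)$ permutes them. By (a), the set of these $k$
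subgroups has at least $2^{k-1}$ images under $R'$. So
$|R'|\ge2^{k-1}|N_R(Y_1)|\ge|R|$. Also $J(R')=J$. By Lemma \ref{l:blocks}(d),
$\sigma(R')=\sigma(R)$, and $R'$ is a Sylow $2$-subgroup of a group $G'$ that
satisfies Hypotheses \ref{h:bad}.

The groups $J$ and $S_1$ are the same for $G'$ as for $G$, so (a) applies to
$G'$ with the same $A$. Let $k'$ be the value of $k$ for $G'$. Then $R'$
stabilizes a set that has $2^{k'}$ images under $A$, so
$|A:A\cap R'|\ge2^{k'}$. But $|A:A\cap R'|=2$ by (a) for $G$. Thus $k'=1$.
\end{proof}

Assume from now on that $k=1$ and $q=2$. Then $G/E\cong\Sigma_3$, $Y$ is a four
group, and $E=Y\times D$ where $D=C_E(B)$. Also, $U=YY^g$ is dihedral of order
$8$, and $R=UD$. By Lemma \ref{l:max}(c),
\begin{equation}\label{e:Y}
N_S(Y)=R,\qquad C_S(Y)=Y\times D,\qquad Y\cap\Phi(C_S(Y))=1.
\end{equation}
We call the noncentral involutions in a dihedral group \emph{reflections}.

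\begin{Lem}\label{l:dihedral}
For each $T$ with $R\gen g\le T\le S$, the group $\gen{Y^T}$ is a direct
product of nonabelian dihedral groups, and the $T$-conjugates of $Y$ are
exactly the four subgroups of the factors.
\end{Lem}

\begin{proof}
If $T=R\gen g$, then $\gen{Y^T}=U$. Otherwise, let $T_1\ge R\gen g$ have index
$2$ in $T$. By induction, the lemma holds for
$W=\gen{Y^{T_1}}=W_1\times\cdots\times W_r$, where we take $U\le W_1$. Note
that $T_1$ permutes the $W_i$ transitively. Let
$W'=W'_1\times\cdots\times W'_r$ be the conjugate of $W$ by an element of
$T\sminus T_1$. Then $W$ and $W'$ are both normal in $T_1$, and
$\gen{Y^T}=WW'$. Write $Z(W_i)=\gen{z_i}$ and $Z(W'_i)=\gen{z'_i}$.

\step{Step 1:} We show that $W'$ normalizes each $W_i$; by symmetry, $W$ then
normalizes each $W'_i$. Suppose that a reflection $x'\in W'_j$ interchanges
two factors, say $W_1$ and $W_2$. Since $[W'_j,z_1]\le Z(W)$ is abelian, $z_1$
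normalizes $W'_j$. So the involution $z_1z_2=[x',z_1]$ is a product of two
reflections in $W'_j$, and equals $z'_j$. Hence $W_1$ centralizes $z'_j$ and
normalizes $W'_j$. The commutators $[w,x']$ for $w\in W_1$ thus all lie in the
cyclic subgroup of index $2$ in $W'_j$. This is impossible, since their
projections to $W_1$ exhaust $W_1$.

\step{Step 2:} Assume that $[W,W']=1$. Then $z_i$ for $i\ne1$, and all $z'_j$,
lie in $\Phi(C_S(Y))$, while $z_1$ does not by \eqref{e:Y}. Since $T$ permutes
the $2r$ factors transitively, their centres are independent. So $WW'$ is
their direct product, and we are done.

\step{Step 3:} Assume that $[W,W']\ne1$. By Step 1,
$[W_i,W'_j]\le W_i\cap W'_j$, and if this is nontrivial then $z_i=z'_j$. So
after renumbering, $z_i=z'_i$ for each $i$, and $[W_i,W'_j]=1$ for $i\ne j$.
It remains to show that $W_1W'_1$ is dihedral of order $2|W_1|$, for then
$W_1$ and $W'_1$ are its two dihedral maximal subgroups.

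Let $x'\in W'_1$ be a reflection. If $x'$ interchanges the two classes of
reflections in $W_1$, choose any reflection $x\in W_1$. Then
$\gen{x,x^{x'}}=W_1$, so $\gen{x,x'}$ is dihedral of order $2|W_1|$. Its
subgroup $\gen{x',(x')^x}$ has order $|W_1|$ and lies in $W'_1$. So
$\gen{x,x'}=W_1W'_1$, as required.

Suppose instead that $x'$ preserves the two classes. Let $\gen c$ be the cyclic
subgroup of index $2$ in $W_1$, and let $f\in\gen c$ have order $4$. By
\eqref{e:Y}, applied to the conjugate $\gen{x',z_1}$ of $Y$, the element $x'$
does not centralize $f$. So $c^{x'}=c^e$ with $e\equiv-1\pmod4$. Also,
$x^{x'}=c^{2j}x$ for a reflection $x$ and some $j$. The congruence
$ei+2j\equiv i\pmod{|c|}$ has a solution, and then $x'$ centralizes the
reflection $c^ix$. After conjugating in $N_{T_1}(W_1)$, we can assume that
$x'$ centralizes $Y$.

By \eqref{e:Y}, $C_{W'_1}(Y)$ has no element of order $4$. So it equals
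$\gen{x',z_1}=Y^h$, for some $h\in T\sminus T_1$. This subgroup is normalized
by $R$, so $R=N_S(Y^h)=R^h$, and $h\in S_1$. Since $f\in U=YY^g$, the group
$Y^h$ does not centralize $Y^g$. By Lemma \ref{l:pairs}(a), $Y^hZ=YZ$. But
then $h\in N_S(YZ)=R\le T_1$ by Lemma \ref{l:max}(c), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThC}]
Suppose that some bad local group has a Sylow $2$-subgroup $R$ of index at most
$2n$ in $S$. If $K\le R$, then (b) holds. If not, then (a) holds for the
trivial homomorphism on $R$.

Otherwise Hypotheses \ref{h:bad} hold, and we can assume that $k=1$ and $q=2$.
Apply Lemma \ref{l:dihedral} with $T=S$. Let $W_1\ge U$ be the factor that
contains $Y$, and let $\gen c$ be its cyclic subgroup of index $2$. There are
at most $n$ factors, so $|S:N_S(W_1)|\le n$. The group $N_S(W_1)$ is
transitive on the four subgroups of $W_1$, with stabilizer $R$, while $W_1$
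has two orbits on them. So $W_1R=W_1D$ has index $2$ in $N_S(W_1)$. Also
$W_1\cap D=1$, since $C_{W_1}(Y)=Y$.

Thus $P=\gen c\rtimes D$ has index at most $4n$ in $S$, and it maps to
$\Hol(\gen c)$ with kernel $C_D(c)$. Since $B=O^2(B)$ centralizes $C$, it
centralizes the preimage of $D$ in $S$. So this preimage does not contain $K$,
as otherwise $K$ would be normal in $G=BR$. This proves (a).
\end{proof}


\section{The number of Sylow subgroups}

\begin{proof}[Proof of Theorems \ref{ThA} and \ref{ThB}]
Set $O=O_2(\calf)$ in the situation of Theorem \ref{ThA}, and
$O=O_p^*(\calf)$ in that of Theorem \ref{ThB}. We can assume that $n$ is
large. Set
\[ s=\lceil n^{1/5}\rceil,\qquad m_0=6s\lceil\log_2n\rceil,\qquad a=5m_0,
\qquad b=2400s^3a. \]
Then $bn+n^2/s=O(n^{9/5}\log n)$.

\step{Step 1:} Let $K\nsg S$ satisfy none of the conditions (i)--(iii) in
Proposition \ref{p:lists}. We claim that $|K:K\cap O|\le p^{5s}$. Since (i) and
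(ii) fail, Proposition \ref{p:invariant} gives a subgroup $K^*\nsg S$ with
$d(K,K^*)\le5s$. It suffices to show that $K^*\le O$.

Suppose not. Then there is a group $G$ of characteristic $p$, with Sylow
$p$-subgroup $R$, such that $K^*\le R\le S$, $|S:R|\le2n$,
$\calf_R(G)\le\calf$, and $K^*$ is not normal in $G$. For Theorem \ref{ThA},
this follows from Theorem \ref{ThC}, since $K^*$ is not $a$-exposed. For
Theorem \ref{ThB}, take a model of $N_\calf(Q)$ for a suitable centric
$Q\nsg S$.

Apply Proposition \ref{p:generate} with $M=N_G(K^*)$. Case (a) there is
impossible, since all morphisms of depth at most $a$ preserve $K^*$. So let
$G_1$ be as in case (b), and set $P=R\cap G_1$. Then $|S:P|\le p^a$. Hence $P$
contains $K$ and $K^*$, and $N_{G_1}(P)$ normalizes $K^*$. Since (iii) fails,
$K_0=\core_{G_1}(K)$ has index less than $p^s$ in $K$. So
\[ d(K^*,K_0)<6s\le m_0/\log_2n. \]
By Proposition \ref{p:rigid}, $K^*\nsg G_1$. This contradicts $G_1\nleq M$,
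and proves the claim.

\step{Step 2:} Start with $K=S$, and apply Proposition \ref{p:lists} as long as
one of its conditions holds. This gives a descending chain of normal subgroups
of $S$, with successive indices $p^{\delta_1},\dots,p^{\delta_r}$. There are
at most $2^n$ possible sequences $(\delta_i)$. At each stage the new quotient
of $S$ lies in $\call(Q,\delta_i)$, where $Q$ is the previous quotient. Since
$\sum\delta_i\le n$, the last quotient $S/K$ lies in one of at most
\[ 2^n\cdot p^{O(n(bn+n^2/s))}=p^{O(n^{14/5}\log n)} \]
isomorphism classes.

By Step 1, $S/(K\cap O)$ is obtained from $S/K$ by at most $5s$ central
extensions with kernel of order $p$. There are at most $p^{n^2}$ choices for
each, by the usual power-commutator presentation. Finally, $S/O$ is one of at
most $p^{n^2}$ quotients of $S/(K\cap O)$. These choices contribute only a
factor $p^{O(n^{11/5})}$.
\end{proof}

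We finish with a lower bound.

\begin{Ex}\label{ex:lower}
At least $2^{n^2/49-O(n\log n)}$ groups of order $2^n$ support a saturated
fusion system $\calf$ with $O_2(\calf)=1$.
\end{Ex}

\begin{proof}
Let $V\le\F_2^k$ be a subspace that contains $(1,\dots,1)$. Let $G$ be its
preimage under the surjection $\mathit{PGL}_2(7)^k\to\F_2^k$, and let
$S\le(D_{16})^k$ be a Sylow $2$-subgroup of $G$. Then $|S|=2^{3k+\dim V}$. Each
involution in $Z(S)$ has two $G$-conjugates in $S$ that do not commute. So no
nontrivial abelian subgroup is normal in $\calf_S(G)$, and
$O_2(\calf_S(G))=1$.

We have $Z_2(S)\cong(\Z/4)^k$ and $Z_2(S)/Z(S)=\F_2^k$. The standard basis
consists of those elements whose centralizer has index $2$ in $S$, and the
squares of the elements of $C_S(Z_2(S))$ form the subspace $V$. Thus $S$
determines $V$ up to a permutation of the coordinates. Take
$k=\lfloor2n/7\rfloor$ and $\dim V=n-3k=k/2+O(1)$. There are then
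$2^{k^2/4-O(k)}$ choices for $V$, and at most $k!$ of them give any one group.
\end{proof}

The proof of Theorem \ref{ThA} uses $p=2$ only through Theorem \ref{ThC}. We
have not proved an analogue of that theorem for odd primes, where the dihedral
groups would have to be replaced by a much larger class that includes many
groups of maximal class.


\begin{thebibliography}{GKKL}

\bibitem[AOV1]{AOV1} K. Andersen, B. Oliver, and J. Ventura, Reduced, tame and
exotic fusion systems, Proc. London Math. Soc. 105 (2012).

\bibitem[AOV2]{AOV2} K. Andersen, B. Oliver, and J. Ventura, Fusion systems
and amalgams, Math. Z. 274 (2013).

\bibitem[AOV3]{AOV3} K. Andersen, B. Oliver, and J. Ventura, Reduced fusion
systems over $2$-groups of small order, J. Algebra 489 (2017).

\bibitem[A1]{A1} M. Aschbacher, A factorization theorem for $2$-constrained
groups, Proc. London Math. Soc. 43 (1981).

\bibitem[A2]{A2} M. Aschbacher, Generation of fusion systems of characteristic
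$2$-type, Invent. Math. 180 (2010).

\bibitem[A3]{A3} M. Aschbacher, On fusion systems of component type, Mem.
Amer. Math. Soc. 257 (2019).

\bibitem[AKO]{AKO} M. Aschbacher, R. Kessar, and B. Oliver, Fusion systems in
algebra and topology, Cambridge Univ. Press (2011).

\bibitem[BL]{BL} G. Bergman and H. Lenstra, Subgroups close to normal
subgroups, J. Algebra 127 (1989).

\bibitem[BLO]{BLO} C. Broto, R. Levi, and B. Oliver, The homotopy theory of
fusion systems, J. Amer. Math. Soc. 16 (2003).

\bibitem[BHS]{BHS} D. Bundy, N. Hebbinghaus, and B. Stellmacher, The local
$C(G,T)$ theorem, J. Algebra 300 (2006).

\bibitem[BGLB]{BGLB} D. Burrell, P. Gautam, J. Lynd, and M. van Beek, Fusion
systems on groups of order $2^{10}$, arXiv:2612.12978.

\bibitem[CD]{CD} A. Chermak and A. Delgado, A measuring argument for finite
groups, Proc. Amer. Math. Soc. 107 (1989).

\bibitem[FT]{FT} W. Feit and J. Tits, Projective representations of minimum
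degree of group extensions, Canad. J. Math. 30 (1978).

\bibitem[G]{G} D. Gorenstein, Finite groups, Harper \& Row (1968).

\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons, and R. Solomon, The classification
of the finite simple groups, Number 3, Amer. Math. Soc. (1998).

\bibitem[GKKL]{GKKL} R. Guralnick, W. Kantor, M. Kassabov, and A. Lubotzky,
Presentations of finite simple groups: profinite and cohomological approaches,
Groups Geom. Dyn. 1 (2007); arXiv:0711.2817.

\bibitem[He]{He} E. Henke, Minimal fusion systems with a unique maximal
parabolic, J. Algebra 333 (2011).

\bibitem[Hi]{Hi} G. Higman, Enumerating $p$-groups I: inequalities, Proc.
London Math. Soc. 10 (1960).

\bibitem[Hu]{Hu} J. Humphreys, Modular representations of finite groups of Lie
type, Cambridge Univ. Press (2006).

\bibitem[KP]{KP} D. Kazhdan and A. Polishchuk, Almost invariant subspaces and
operators, arXiv:2107.08085.

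\bibitem[KL]{KL} P. Kleidman and M. Liebeck, The subgroup structure of the
finite classical groups, Cambridge Univ. Press (1990).

\bibitem[LS]{LS} V. Landazuri and G. Seitz, On the minimal degrees of
projective representations of the finite Chevalley groups, J. Algebra 32
(1974).

\bibitem[LQ]{LQ} Y. Li and Y. Qiao, From almost tight $p$-group enumeration to
$2$-group domination among finite groups, arXiv:2610.14509.

\bibitem[O]{O} B. Oliver, Normalizers of sets of components in fusion systems,
arXiv preprint (2021).

\bibitem[PR]{PR} A. Polishchuk and J. Ryan, Almost invariant elements in
modular lattices and subspaces, arXiv:2612.00906.

\bibitem[Sc]{Sc} G. Schlichting, Operationen mit periodischen Stabilisatoren,
Arch. Math. 34 (1980).

\bibitem[Si]{Si} C. Sims, Enumerating $p$-groups, Proc. London Math. Soc. 15
(1965).

\bibitem[SX]{SX} N. Su and B. Xia, Almost all finite groups are $2$-groups of
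class two, arXiv:2610.11092.

\end{thebibliography}

\end{document}
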